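\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newcommand{\p}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Chow}{\operatorname{Chow}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\map}{\dashrightarrow}
\newcommand{\ctr}{\mathbin{\lrcorner}}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
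\numberwithin{equation}{section}

\begin{document}

\title{On del Pezzo foliations and lines on Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Araujo and Druel's classification of del Pezzo foliations of rank at
least $3$ on Fano manifolds with Picard number $1$. It rests on a dimension count for lines,
and needs no hypothesis on the singularities of the foliation.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A holomorphic foliation $\sF$ on a complex projective manifold $X$ has a canonical class
$K_\sF=-c_1(\sF)$, whose sign governs much of its geometry. When $-K_\sF$ is ample, $\sF$ is a
\emph{Fano foliation}. These were investigated by Araujo and Druel in \cite{AD13} and
\cite{AD16}.

The \emph{index} $\iota_\sF$ of a Fano foliation is the divisibility of $K_\sF$ in $\Pic(X)$.
It never exceeds the rank $r$, and it reaches $r$ only on projective spaces
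(\cite[Theorem 1.1]{ADK08}). Fano foliations with $r\ge 2$ and $\iota_\sF=r-1$ are called
\emph{del Pezzo foliations}. Those on $\p^n$ are listed in \cite[Theorem 6.2]{LPT13}. All the
others have algebraic leaves.

\begin{thm}[{\cite[Theorem 1.1]{AD13}}]\label{thm:algebraic}
On a complex projective manifold $X\not\cong\p^n$, every del Pezzo foliation is algebraically
integrable.
\end{thm}

If $\sF$ is algebraically integrable, the normalized closure $\tilde F$ of a general leaf carries
a natural effective divisor $\tilde\Delta$ with $K_{\tilde F}+\tilde\Delta\sim K_\sF|_{\tilde F}$.
One says that $\sF$ has \emph{log canonical singularities along a general leaf} if this
\emph{log leaf} $(\tilde F,\tilde\Delta)$ is a log canonical pair. The main theorem of
\cite{AD16} reads as follows.

\begin{thm}[{\cite[Theorem 1.3]{AD16}}]\label{thm:AD}
Let $X\not\cong\p^n$ be a Fano manifold of dimension $n$ and Picard number $1$, carrying a del
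Pezzo foliation $\sF$ of rank $r\ge3$. Assume that, along a general leaf, $\sF$ is locally free
and has log canonical singularities. Then $X$ is a quadric $Q^n\subset\p^{n+1}$, and $\sF$ is
the foliation defined on it by a linear projection $\p^{n+1}\map\p^{n-r}$.
\end{thm}

The purpose of this note is to give a simpler proof. The singularities of $\sF$ play no role in
it, so we obtain a stronger statement.

\begin{thm}\label{thm:main}
Let $X\not\cong\p^n$ be a Fano manifold of dimension $n$ and Picard number $1$, carrying an
algebraically integrable del Pezzo foliation $\sF$ of rank $r\ge3$. Then $X\cong Q^n$, and $\sF$
is the foliation defined on it by a linear projection $\p^{n+1}\map\p^{n-r}$.
\end{thm}

The hypotheses of Theorem~\ref{thm:AD} presuppose algebraic integrability, so
Theorem~\ref{thm:main} contains Theorem~\ref{thm:AD}. By Theorem~\ref{thm:algebraic}, which is
not used below, algebraic integrability is in fact automatic.

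\begin{rem}
The proof in \cite{AD16} classifies the log leaves by means of vanishing theorems and Fujita's
$\Delta$-genus. It then finds a log canonical center common to all of them, and treats the
resulting cases one by one. Figueredo \cite{Fig19} removed the local freeness assumption for
foliations that are log canonical in McQuillan's sense. He uses the same tools, together with the
classification of del Pezzo manifolds. As far as we know, Theorem~\ref{thm:main} is new without a
log canonicity assumption.
\end{rem}

As in \cite{AD16}, we use lines to show that $X$ has index $\iota_X\ge n$, and apply the theorem
of Kobayashi and Ochiai. The difference is that we work with general lines of $X$, which are not
tangent to $\sF$, and we never determine the leaves. The key point is the following.

\begin{prop}\label{prop:key}
In the setting of Theorem~\ref{thm:main}, $X$ is covered by lines. Let $F$ be the closure of a
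general leaf, and $Y$ the closure of the union of the free lines meeting $F$. Then
$\dim Y\le\iota_X$, and $Y$ contains every free line that it meets.
\end{prop}

Since general points are joined by chains of free lines, $Y=X$, and so $\iota_X\ge n$. To prove
the proposition, we deform a general line $\ell$ along $\sF$, keeping one point fixed. The
deformations sweep out a divisor $\Gamma_t$ in the leaf through a variable point of $\ell$. When
$r\ge3$, all the $\Gamma_t$ are cut by ample divisors along components of one fixed curve. This
forces the locus of lines meeting $\Gamma_t$ to be independent of $t$. It then remains to identify
the del Pezzo foliations on $Q^n$. This is \cite[Proposition 3.18]{AD16}, which we reprove by
linear algebra (Proposition~\ref{prop:quadric}).

Several of our tools are borrowed. Deforming curves along a foliation is an idea of Miyaoka
\cite{Miy87}, also exploited in \cite{AD13}. We use it in the form of the tangential foliation of
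\cite[Section 6]{LPT18}. Loci of chains of rational curves go back to \cite{Nad91} and
\cite{KMM92}, and a related stabilization argument for them appears in
\cite[Proposition 3.1]{Wat11}. Differentiating a homogeneous form on the affine cone, as we do for
quadrics, is a classical device for foliations of low degree on $\p^n$ (see \cite{Jou79}).

\medskip

\noindent{\bf Notation and conventions.}
The ground field is $\bC$, and the topology is the Zariski topology. A \emph{general} point of a
possibly reducible scheme is a point of a suitable dense open subset. We write $Q^n$ for a smooth
quadric in $\p^{n+1}$, and $\p(V)$ for the space of lines in a vector space $V$.

\section{Preliminaries}

Throughout this section, $X$ is a Fano manifold of dimension $n$ with $\rho(X)=1$, and $\sA$ is
the ample generator of $\Pic(X)$.

\subsection{Fano manifolds and rational curves}

The \emph{index} $\iota_X$ is defined by $\sO_X(-K_X)\cong\sA^{\otimes\iota_X}$. Degrees of curves
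are taken with respect to $\sA$, and a \emph{line} is a rational curve of degree $1$.

\begin{thm}[\cite{KO73}]\label{thm:KO}
If $\iota_X\ge n$, then $(X,\sA)$ is isomorphic to $(\p^n,\sO(1))$ or to $(Q^n,\sO(1))$.
\end{thm}

\begin{say}[Minimal curves]\label{say:curves}
A nonconstant morphism $f:\p^1\to X$ is \emph{free} if $f^*T_X$ is globally generated. Free
morphisms exist because $X$ is Fano. Let $d$ be their least degree, and set $m=d\,\iota_X$. Let
$\cH\subset\Hom(\p^1,X)$ be the scheme of all free morphisms of degree $d$. They are birational
onto their images, which we call \emph{minimal curves}. We need four standard facts, all found in
\cite{Kol96}.
\begin{enumerate}
\item The scheme $\cH$ is smooth and of finite type, with $T_f\cH=H^0(\p^1,f^*T_X)$. For each
$t\in\p^1$, the map $\ev_t:\cH\to X$, $f\mapsto f(t)$, is smooth of relative dimension $m$
(II.1.7 and II.3.5).
\item A general $f\in\cH$ avoids a given closed subset of codimension at least $2$ in $X$
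(II.3.7).
\item There is a dense open subset $X^\circ\subset X$ such that all rational curves of degree at
most $d$ meeting $X^\circ$ are free (II.3.10 and II.3.11). So the minimal curves through a point
$x\in X^\circ$ cannot break, and they form a closed subset of $\Chow(X)$. By bend-and-break
(II.5.5), only finitely many of them contain a given point $y\ne x$.
\item Since $\rho(X)=1$, two general points of $X$ are joined by a connected chain of minimal
curves (IV.4.14; see also \cite{Nad91} and \cite{KMM92}).
\end{enumerate}
We are free to shrink $X^\circ$, and we assume that it is covered by minimal curves.
\end{say}

\subsection{Loci of minimal curves}

\begin{notation}
For any subset $Z\subset X$, we denote by
$$
\Lambda(Z)=\overline{\ev_0\big(\ev_\infty^{-1}(Z)\big)}
$$
the closure of the union of the minimal curves meeting $Z$. Since $\ev_\infty$ is an open map,
\begin{equation}\label{eq:closure}
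\Lambda(\overline Z)=\Lambda(Z).
\end{equation}
For a point $y\in X^\circ$, the union of the minimal curves through $y$ is already closed, by
\ref{say:curves}(3). Hence
\begin{equation}\label{eq:symmetry}
y\in X^\circ\ \text{ and }\ \Lambda(y)\cap Z\ne\emptyset\quad\Longrightarrow\quad y\in\Lambda(Z).
\end{equation}
\end{notation}

\begin{lemma}\label{lemma:count}
Let $Z\subset X$ be a closed subset.
\begin{enumerate}
\item We have $\dim\Lambda(Z)\le\dim Z+m-1$.
\item Suppose that $Z$ is irreducible and meets $X^\circ$. Let $Y$ be an irreducible component of
$\Lambda(Z)$, and $y\in Y$ a general point. Then $y\in X^\circ$, and
$$
\dim\big(Z\cap\Lambda(y)\big)\ge\dim Z+m-1-\dim Y.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
The set $\ev_\infty^{-1}(Z)$ has dimension at most $\dim Z+m$. The reparametrizations
$t\mapsto\lambda t$ act on it with one-dimensional orbits, on which $\ev_0$ is constant. This
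gives (1).

For (2), choose a component $U$ of $\ev_\infty^{-1}(Z)$ with $\overline{\ev_0(U)}=Y$. As
$\ev_\infty$ is smooth, $U$ dominates $Z$ and has dimension $\dim Z+m$. It is stable under the
connected group of reparametrizations fixing $\infty$. Therefore a general $f\in U$ satisfies
$f(0)\in X^\circ$ and $f(0)\ne f(\infty)$. In particular $y\in X^\circ$. The fiber
$U_y=U\cap\ev_0^{-1}(y)$ has dimension $\dim Z+m-\dim Y$, and $\ev_\infty$ maps it to
$Z\cap\Lambda(y)$. By \ref{say:curves}(3), the general fibers of this map are one-dimensional.
\end{proof}

\section{Foliations}

\subsection{Algebraically integrable foliations}

\begin{defn}
A \emph{foliation} on a manifold $X$ is a nonzero saturated subsheaf $\sF\subsetneq T_X$ that is
stable under the Lie bracket. It is a subbundle of $T_X$ outside a closed subset $\Sing(\sF)$ of
codimension at least $2$. When $X$ is projective, $\sF$ is \emph{algebraically integrable} if its
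general leaves are open subsets of the general fibers of a rational map $\phi:X\map\p^N$ with
irreducible general fibers.
\end{defn}

\begin{say}[The family of leaves]\label{say:leaves}
Let $X$ be a Fano manifold with $\rho(X)=1$, and $\sF$ an algebraically integrable foliation of
rank $r$ on $X$. Let $\phi$ be as above, and $B$ its indeterminacy locus. Then $B$ has codimension
at least $2$, and $d\phi$ vanishes on $\sF|_{X\setminus B}$. For $x\notin B$, we write $F_x$ for
the closure of the fiber of $\phi|_{X\setminus B}$ through $x$.
\begin{enumerate}
\item For each $x\notin B$, there is an effective ample divisor $D$ with $D\cap F_x\subset B$.
Indeed, pull back a hyperplane not containing $\phi(x)$, and use that $\rho(X)=1$. In particular,
$\phi$ is nonconstant on every complete curve disjoint from $B$.
\item We shrink $X^\circ$ so that it is disjoint from $B$, so that $\dim F_x=r$ for all
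$x\in X^\circ$, and so that
$$
\{(x,y)\in X^\circ\times X \mid y\in\Lambda(F_x)\}\ \text{ is closed in }X^\circ\times X.
$$
The last condition can be achieved because the sets
$\ev_0\big(\ev_\infty^{-1}(F_x\setminus B)\big)$ are the fibers of a constructible subset of
$X^\circ\times X$, and closure commutes with restriction to a general fiber.
\item Fix $t\in\p^1$. For general $x$, the set $\ev_t^{-1}(F_x)$ is the closure of a general fiber
of $\phi\circ\ev_t$. So a property that holds for general $f\in\cH$ also holds for general
$f\in\ev_t^{-1}(F_x)$.
\end{enumerate}
\end{say}

\subsection{Lines and del Pezzo foliations}

We keep the notation of \ref{say:leaves}, and assume in this subsection that $\sF$ is a del Pezzo
foliation of rank $r\ge3$. Thus $\det(\sF)\cong\sA^{\otimes(r-1)}$.

\begin{lemma}\label{lemma:deform}
We have $d=1$, and hence $m=\iota_X$. Moreover, a general $f\in\cH$ lies in an irreducible locally
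closed subset $M\subset\cH$ of dimension $r-1$ with the following properties.
\begin{enumerate}
\item Every $g\in M$ avoids $B$, and satisfies $g(0)=f(0)$ and $\phi\circ g=\phi\circ f$.
\item If $\phi(f(t))\ne\phi(f(0))$, then $\ev_t:M\to F_{f(t)}$ has finite fibers.
\end{enumerate}
\end{lemma}

\begin{proof}
The maps avoiding $B\cup\Sing(\sF)$ form a dense open subset of $\cH$, by \ref{say:curves}(2). On
this subset, consider the morphism
$$
g\longmapsto\big(g(0),\,\phi\circ g\big)\in X\times\Hom(\p^1,\p^N).
$$
Its differential at $f$ kills the sections of $f^*\sF\subset f^*T_X$ that vanish at $0$. By
Riemann--Roch, these form a space of dimension at least $\deg f^*\sF=(r-1)d$. By generic
smoothness, the fiber through a general $f$ has a component $M'\ni f$ of dimension at least
$(r-1)d$. By construction, $M'$ satisfies (1).

It also satisfies (2). Indeed, we may assume that $f(0)\in X^\circ$. For $g\in M'$ and $t$ as in
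(2), we have $g(t)\ne f(0)$. By \ref{say:curves}(3), the point $g(t)$ then leaves finitely many
choices for the curve $g(\p^1)$. Each of these curves has finitely many parametrizations with
$\phi\circ g=\phi\circ f$, because $\phi\circ f$ is nonconstant by \ref{say:leaves}(1).

Taking $t$ general, we get $(r-1)d\le\dim M'\le r$. As $r\ge3$, this forces $d=1$. Now let $M$ be
any $(r-1)$-dimensional irreducible subvariety of $M'$ through $f$.
\end{proof}

From now on, the minimal curves are the free lines.

\begin{lemma}\label{lemma:bound}
For general $x\in X$, we have $\dim\Lambda(F_x)\le\iota_X$.
\end{lemma}

\begin{proof}
Let $U$ be a component of $\ev_\infty^{-1}(F_x)$, so that $\dim U=r+\iota_X$. Let $f\in U$ be
general. By \ref{say:leaves}(3), Lemma~\ref{lemma:deform} applies to $f$, and
$\phi(f(\infty))\ne\phi(f(0))$. The maps $t\mapsto g(\lambda t)$, with $g\in M$ and
$\lambda\in\bC^*$, form an irreducible subset of $\ev_\infty^{-1}(F_x)$ through $f$, hence of $U$.
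It has dimension $r$ by Lemma~\ref{lemma:deform}(2), and $\ev_0$ is constant on it. Thus
$\dim\ev_0(U)\le\iota_X$.
\end{proof}

We shrink $X^\circ$ once more, so that Lemma~\ref{lemma:bound} holds for every $x\in X^\circ$.

\begin{prop}\label{prop:line}
Let $f\in\cH$ be general, and set $\ell=f(\p^1)$ and $x=f(0)$. Then
$\Lambda(\ell)\subset\Lambda(F_x)$.
\end{prop}

\begin{proof}
We may assume that $x\in X^\circ$. Let $M$ be as in Lemma~\ref{lemma:deform}. Let $I\subset\p^1$
be the cofinite set of those $t$ for which $f(t)\in X^\circ$ and $\phi(f(t))\ne\phi(x)$. For
$t\in I$, set
$$
\Gamma_t=\overline{\ev_t(M)}\subset F_{f(t)}.
$$
This set is irreducible of dimension $r-1$, and it contains $f(t)$.

Let $\overline M$ be the closure of the image of $M$ in $\Chow(X)$. It is irreducible of dimension
at most $r-1$, and it parametrizes lines through $x$. The union $\Sigma$ of these lines is closed
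and contains every $\Gamma_t$. The lines that meet $B$ form a proper closed subset of
$\overline M$. Each of them meets $B$ in a finite set, since $x\notin B$. Hence
$$
\dim(\Sigma\cap B)\le r-2.
$$
Choose general very ample divisors $D_1,\dots,D_{r-2}$ on $X$. Using that $r\ge3$, set
$$
C=\Sigma\cap B\cap D_1\cap\dots\cap D_{r-3}\qquad\text{and}\qquad P=C\cap D_{r-2}.
$$
Then $\dim C\le1$ and $P$ is finite. By Lemma~\ref{lemma:count}(1),
\begin{equation}\label{eq:CP}
\dim\Lambda(C)\le\iota_X\qquad\text{and}\qquad\dim\Lambda(P)\le\iota_X-1.
\end{equation}

Fix $t\in I$. By \ref{say:leaves}(1), there is an effective ample divisor $D$ with
$\Gamma_t\cap D\subset\Sigma\cap B$. Intersecting with $D,D_1,D_2,\dots$ in turn, we find that
\begin{itemize}
\item every closed subset of $\Gamma_t$ of dimension at least $r-2$ meets $C$; and
\item $\Gamma_t$ meets $P$.
\end{itemize}
Let $Y$ be a component of $\Lambda(\Gamma_t)$, and $y\in Y$ a general point. Since
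$Y\subset\Lambda(F_{f(t)})$, Lemma~\ref{lemma:bound} gives $\dim Y\le\iota_X$. By
Lemma~\ref{lemma:count}(2), $y\in X^\circ$ and
$$
r-1\ \ge\ \dim\big(\Gamma_t\cap\Lambda(y)\big)\ \ge\ r-2+(\iota_X-\dim Y).
$$
Together with \eqref{eq:symmetry}, this leaves two possibilities.
\begin{itemize}
\item Either $\dim Y=\iota_X$. Then $\Lambda(y)$ meets $C$, and so $Y\subset\Lambda(C)$.
\item Or $\dim Y=\iota_X-1$. Then $\Lambda(y)$ contains $\Gamma_t$, hence meets $P$, and so
$Y\subset\Lambda(P)$.
\end{itemize}
By \eqref{eq:CP}, $Y$ is an irreducible component of $\Lambda(C)$ or of $\Lambda(P)$.

Neither $C$ nor $P$ depends on $t$. Hence $\Lambda(\Gamma_t)$ takes only finitely many values, and
it is constant on an infinite subset $J\subset I$. As $f(J)$ is dense in $\ell$,
\eqref{eq:closure} gives
$$
\Lambda(\ell)=\Lambda\big(f(J)\big)\subset\Lambda(\Gamma_t)\subset\Lambda(F_{f(t)})
\qquad\text{for all }t\in J.
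$$
By \ref{say:leaves}(2), the inclusion $\Lambda(\ell)\subset\Lambda(F_{f(t)})$ is a closed
condition on $t\in f^{-1}(X^\circ)$. It therefore holds for $t=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
By Lemma~\ref{lemma:deform}, $X$ is covered by lines, and $Y=\Lambda(F_x)$ for a general point
$x$. The bound $\dim Y\le\iota_X$ is Lemma~\ref{lemma:bound}. By \ref{say:leaves}(3),
Proposition~\ref{prop:line} applies to a general $f\in\ev_0^{-1}(F_x)$, and $F_{f(0)}=F_x$ for
such $f$. So its image $\ell$ satisfies $\Lambda(\ell)\subset Y$. The union of these lines is
dense in $Y$, and \eqref{eq:closure} yields $\Lambda(Y)\subset Y$.
\end{proof}

\subsection{Foliations on $Q^n$}

\begin{prop}\label{prop:quadric}
Let $\sF$ be a foliation of rank $r\ge2$ on $Q^n$ with $\det(\sF)\cong\sO_{Q^n}(r-1)$. Then $\sF$
is defined by a linear projection $\p^{n+1}\map\p^{n-r}$.
\end{prop}

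\begin{proof}
Let $Q^n\subset\p(V)$ be given by a nondegenerate symmetric form $\langle\,,\rangle$ on $V$. Let
$\hat Q\subset V\setminus\{0\}$ be the cone over $Q^n$, so that $T_x\hat Q=x^\perp$. Set $q=n-r$.

The normal sheaf of $\sF$ has determinant $\sO_{Q^n}(q+1)$. So $\sF$ is given by a $q$-form
$\omega$ on $\hat Q$ that is homogeneous of weight $q+1$ and is killed by contraction with the
Euler field $\xi$. By Cartan's formula, $i_\xi d\omega=(q+1)\omega$. Near a general point $x$,
Frobenius' theorem gives analytic functions with $\omega=u\,dz_1\wedge\dots\wedge dz_q$. Then
$d\omega=du\wedge dz_1\wedge\dots\wedge dz_q$ is decomposable and nonzero. Its kernel
$E_x\subset x^\perp$ has dimension $r$, and
\begin{equation}\label{eq:kernel}
\ker\omega_x=E_x\oplus\bC x.
\end{equation}

The Poincar\'e residue is a nowhere vanishing $(n+1)$-form $\mu$ on $\hat Q$, of weight $n$. Write
$d\omega=i_\eta\mu$, where $\eta$ is an $r$-vector field on $\hat Q$, of weight $q+1-n=1-r$.
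Viewed as a map $\hat Q\to\bigwedge^rV$, it is homogeneous of degree $1$. It therefore extends to
a linear map $\eta:V\to\bigwedge^rV$. For general $x\in\hat Q$, the vector $\eta(x)$ spans
$\bigwedge^rE_x$.

Let $x\ctr{}$ denote contraction with the linear form $\langle x,\cdot\rangle$. The quadratic map
$x\mapsto x\ctr\eta(x)$ vanishes on $\hat Q$, because $E_x\subset x^\perp$. Thus
$x\ctr\eta(x)=\langle x,x\rangle\,\theta$ for some $\theta\in\bigwedge^{r-1}V$. Contracting once
more gives $x\ctr\theta=0$ for all $x\in V$, and so $\theta=0$ since $r\ge2$. Polarizing, we get
$$
y\ctr\eta(x)=-\,x\ctr\eta(y).
$$
For general $x,y\in\hat Q$, both sides are nonzero, as $\hat Q$ spans $V$. They represent the
subspaces $E_x\cap y^\perp$ and $E_y\cap x^\perp$ respectively. Hence
$$
E_x\cap y^\perp=E_y\cap x^\perp=E_x\cap E_y,
$$
and this space has dimension $r-1\ge1$.

Fix general $x$ and $y$, and set $W=E_x+E_y$, so that $\dim W=r+1$. For general $z\in\hat Q$, the
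space $E_z$ contains both $E_x\cap z^\perp$ and $E_y\cap z^\perp$. These have dimension $r-1$, and
their intersection $E_x\cap E_y\cap z^\perp$ has dimension $r-2$. So they span $E_z$, whence
$E_z=W\cap z^\perp$. By \eqref{eq:kernel},
$$
\ker\omega_z=(W+\bC z)\cap z^\perp.
$$
This says that $\sF$ is the tangent sheaf to the fibers of $Q^n\map\p(V/W)\cong\p^{n-r}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Let $x\in X$ be a general point, and set $Y=\Lambda(F_x)$, which contains $x$. By
Proposition~\ref{prop:key}, $Y$ contains every connected chain of free lines through $x$. So $Y=X$
by \ref{say:curves}(4), and
$$
n=\dim Y\le\iota_X.
$$
Since $X\not\cong\p^n$, Theorem~\ref{thm:KO} shows that $(X,\sA)\cong(Q^n,\sO(1))$.
Proposition~\ref{prop:quadric} then describes $\sF$. \qed

\begin{rem}
The assumption $r\ge3$ was used twice: to show that $d=1$, and to define the curve $C$ in
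Proposition~\ref{prop:line}. It cannot be dropped, because certain Grassmannians other than
projective spaces and quadrics carry del Pezzo foliations of rank $2$ (\cite[4.3]{AD13}).
\end{rem}

\end{document}
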